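\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\nn}{\underline{n}}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\dat}{(R,\sigma,t,\mu)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\val}{val}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{prob}{Problem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
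\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\begin{document}

\title{Simplicity of arbitrary twisted generalized Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in terms of the defining data alone, when a twisted generalized Weyl algebra (TGWA) is simple. This solves a problem of Hartwig and \"Oinert. The base ring may be noncommutative, the defining elements $t_i$ may be zero-divisors, and no finiteness condition is imposed. In particular the simplicity theorem of Hartwig and \"Oinert holds without its finiteness hypothesis. For polynomial rings with shift automorphisms the criterion reduces to the absence of directed cycles in certain graphs, and we use it to find all simple algebras in a family due to Sergeev. We also give consistency equations for TGWAs whose base ring has reduced center, a class which includes all simple TGWAs.
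\end{abstract}

\tableofcontents

\section{Introduction}

Twisted generalized Weyl algebras (TGWAs) were defined by Mazorchuk and Turowska \cite{MT} as an extension of the generalized Weyl algebras (GWAs) of Bavula \cite{B92}. One starts from a \emph{TGW datum} $\dat$. Here $R$ is a non-zero algebra over a commutative ring $\K$, $\si:\Z^n\to\Aut_\K(R)$ is an action, $t_1,\ldots,t_n$ are central elements of $R$, and $\mu_{ij}$ $(i\neq j)$ are units of $\K$. Put $\si_i=\si_{e_i}$, and let $A'$ be the ring obtained by adjoining $X_1,\ldots,X_n,Y_1,\ldots,Y_n$ to $R$ with the relations
\begin{equation}\label{eq:rels}
\begin{gathered}
X_ir=\si_i(r)X_i,\qquad Y_ir=\si_i^{-1}(r)Y_i\qquad (r\in R),\\
Y_iX_i=t_i,\qquad X_iY_i=\si_i(t_i),\qquad X_iY_j=\mu_{ij}Y_jX_i\quad(i\neq j).
\end{gathered}
\end{equation}
It is $\Z^n$-graded by $\deg X_i=e_i=-\deg Y_i$. The algebra $A=A\dat$ is the quotient of $A'$ by the largest graded ideal meeting $A'_0$ trivially. The datum is \emph{consistent} if $R\to A'$ is injective. As in \cite{HO}, the term TGWA is reserved for the algebra of a consistent datum. Unlike in \cite{HO}, $R$ need not be commutative.

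Jordan \cite{J93} proved that a rank one GWA over a commutative Noetherian ring $R$ is simple exactly when $t$ is regular, $R$ is $\Z$-simple, $\si$ has infinite order and $Rt+R\si^d(t)=R$ for all $d>0$. Hartwig and \"Oinert asked for a result of the same kind for all TGWAs \cite[Problem 3]{HO}.

\begin{prob}
Decide from the datum $\dat$ alone whether $A\dat$ is simple.
\end{prob}

Their answer \cite[Theorem C]{HO} assumes that $R$ is commutative, that the $t_i$ are regular, and that the datum is \emph{$R$-finitistic}, a weak form of Noetherianity. It states that $A$ is then simple if and only if $R$ is $\Z^n$-simple, $AxA=A$ for every product $x$ of the $X_i$, and $Z(A)\subseteq R$. The last two conditions refer to $A$ rather than to the datum. The first of them is made explicit in \cite{HO} for type $(A_1)^n$, and the second for GWAs. Other simplicity results concern GWAs \cite{B96,B20}, TGWAs of type $(A_1)^n$ \cite{FH2}, and Bell--Rogalski algebras, which generalize that type \cite{GRW}. We know of no criterion for general TGWAs beyond that of \cite{HO}.

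Here the problem is solved in full. Consider the grid graph on $\Z^n$, and give the edge $E=\{g,g+e_i\}$ the \emph{weight}
\[t_E=\si_{-g}(t_i).\]
Given a maximal ideal $\m$ of $R$, call $E$ \emph{open} if $t_E\notin\m$, and \emph{blocked} otherwise. The \emph{cluster} $C(\m)\subseteq\Z^n$ is the set of points joined to $0$ by a path of open edges. For $g\in\Z^n$ put
\[\la_i(g)=\prod_{j\neq i}(\mu_{ji}/\mu_{ij})^{g_j}.\]

\begin{thmA}
A TGWA $A\dat$ is simple if and only if both of the following hold:
\begin{enumerate}[{\rm (i)}]
\item $\bigcap_{g\in C(\m)}\si_g(\m)=0$ for every maximal ideal $\m$ of $R$;
\item no cluster contains an element $g\neq0$ for which some unit $u$ of $R$ satisfies
\[\si_g(r)=uru^{-1}\ \text{ for all }r\in R,\qquad \si_i(t_i)\big(\si_i(u^2)-\la_i(g)u^2\big)=0\ \text{ for all }i.\]
\end{enumerate}
\end{thmA}

When the $t_i$ are regular, the criterion takes the same shape as Jordan's. Call a non-empty set $D\subseteq\Z^n$ \emph{thin} if, for some $i$ and $d$, it contains no segment $\{g,g+e_i,\ldots,g+de_i\}$. Let $\partial D$ be the set of edges with exactly one end in $D$.

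\begin{thmB}
Let $A=A\dat$ be a TGWA in which each $t_i$ is regular in $R$. Then $A$ is simple if and only if all of the following hold:
\begin{enumerate}[{\rm (i)}]
\item $R$ is $\Z^n$-simple;
\item $\sum_{E\in\partial D}Rt_E=R$ for every thin set $D$;
\item there are no $g\neq 0$ and unit $u$ of $R$ with $\si_g(r)=uru^{-1}$ for all $r$ and $\si_i(u^2)=\la_i(g)u^2$ for all $i$.
\end{enumerate}
Condition (ii) is equivalent to $AX_i^dA=A$ for all $i$ and $d$. Given (i) and (ii), condition (iii) is equivalent to $Z(A)\subseteq R$.
\end{thmB}

Thus \cite[Theorem C]{HO} needs neither finiteness nor commutativity of $R$, and only powers of single generators have to be tested. Condition (iii) does not involve $t$. If $R$ is commutative and $\mu$ is symmetric, it just says that $\si$ is injective.

Hartwig and Rosso \cite{HR1} classified the TGWAs over polynomial rings with shift automorphisms. Our third result singles out the simple ones. Let $\K$ be an algebraically closed field of characteristic zero, let $R$ be the ring of polynomial functions on a finite-dimensional $\K$-space $V$, and let $\si_i(f)(\xi)=f(\xi-\al_i)$, where $\al_i\in V$. Write $\al(g)=\sum g_i\al_i$ and assume that all $t_j\neq0$. For $j\ne k$ in $\{1,\ldots,n\}$, let $t_{jk}$ be the product of the irreducible factors of $t_j$ which are not fixed by $\si_k$. Let $t_{j0}$ be the product of those fixed by every $\si_k$ with $k\neq j$. For $j\geq1$ and $k\geq0$, $k\ne j$, put
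\begin{align*}
W_{jk}&=\{\xi\in V\mid t_{jk}(\xi+d\al_j)=0\text{ for some integer }d\geq0\},\\
W_{0j}&=\{\xi\in V\mid t_{j0}(\xi-d\al_j)=0\text{ for some integer }d\geq1\}.
\end{align*}

\begin{thmC}
Such a TGWA is simple if and only if all of the following hold:
\begin{enumerate}[{\rm (i)}]
\item $\al_1,\ldots,\al_n$ span $V$;
\item $W_{j_1j_2}\cap W_{j_2j_3}\cap\cdots\cap W_{j_sj_1}=\varnothing$ for all $s\geq2$ and all distinct $j_1,\ldots,j_s\in\{0,\ldots,n\}$;
\item there is no $g\neq0$ with $\al(g)=0$ and $\prod_{j\neq i}\mu_{ij}^{g_j}=1$ for all $i$.
\end{enumerate}
\end{thmC}

To apply Theorem A one must know that the datum is consistent. For regular $t_i$ this is decided by the equations of Futorny and Hartwig \cite{FH1}. The case of zero-divisors is recorded as open in \cite{HS,HR1}. We settle it when the center of $R$ is reduced.

\begin{thmD}
A TGW datum for which $Z(R)$ is reduced is consistent if and only if
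\begin{align}
t_it_j&=\mu_{ij}\mu_{ji}\,\si_j^{-1}(t_i)\,\si_i^{-1}(t_j)&&(i\neq j),\label{eq:two}\\
t_it_jt_k&=\mu_{ij}\mu_{ji}\mu_{jk}\mu_{kj}\,\si_j^{-1}(t_it_k)\,\si_i^{-1}\si_k^{-1}(t_j)&&(i,j,k\text{ distinct}).\label{eq:three}
\end{align}
\end{thmD}

We do not decide consistency for non-reduced centers. This is not needed here, because condition (i) of Theorem A forces $Z(R)$ to be reduced (Corollary \ref{cor:all}).

The Ore localization used in \cite{HO} requires the finiteness hypothesis, so we argue differently. By a theorem of Jespers \cite{Jes}, it suffices to understand graded ideals and the center. For graded ideals, the main point is that clusters are closed under coordinatewise maxima and minima. For the center, we construct a normal element of degree $2g$ which plays the role of the quotient of a monomial of degree $g$ by its reverse.

Some of the ingredients have precedents. Connected components like our clusters describe simple weight modules in \cite{H18,HR2}, and \cite{H18} computes the center of certain rank two TGWAs over $\C[u]$. Reversal of monomials is the involution used in \cite{MPT} for symmetric $\mu$, and graded twists of TGWAs are studied in \cite{GR}.

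Section \ref{sec:ex} contains examples, including simple TGWAs which are not finitistic or not regular. Section \ref{sec:comp} compares the criterion with the one for skew group rings.

\section{Preliminaries}

\subsection{Notation and definitions}

Rings are unital and ideals are two-sided. Put $\nn=\{1,\ldots,n\}$, $\N=\Z_{\geq0}$ and $Z=Z(R)$. An element is \emph{regular} if it is not a zero-divisor. The ring $R$ is \emph{$\Z^n$-simple} if its only $\si$-invariant ideals are $0$ and $R$. The algebra $A$ is \emph{graded simple} if its only graded ideals are $0$ and $A$. For $g,h\in\Z^n$ we write $|g|=\sum|g_i|$, and $g\vee h$, $g\wedge h$ for the coordinatewise maximum and minimum.

We define open edges and clusters also when $\m$ is a prime ideal of $Z$. For either kind of $\m$, a product of elements of $Z$ lies in $\m$ only if one of its factors does. An edge $E$ is open for $\si_g(\m)$ if and only if $g+E$ is open for $\m$. In particular
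\begin{equation}\label{eq:shift}
C(\si_g(\m))=C(\m)-g\qquad\text{for }g\in C(\m).
\end{equation}

\subsection{Words and lattice paths}

A \emph{word} is a finite sequence of the \emph{letters} $X_i,Y_i$. We use the same symbol for its product in $A'$ or $A$. Read from right to left, a word $w$ describes a lattice path from $0$ to $\deg w$. We call $w$ a \emph{loop} if $\deg w=0$, and \emph{open} if all edges of its path are open.

Let $w^*$ be the word obtained by reversing $w$ and interchanging $X_i$ with $Y_i$ for all $i$. Let $t_w$ be the product of the weights along the path of $w$, counted with multiplicity. Induction on the length gives
\begin{equation}\label{eq:norm}
w^*w=t_w .
\end{equation}

A \emph{swap} interchanges adjacent letters $X_i$ and $Y_j$, where $i\neq j$. A \emph{cancellation} deletes a subword $xx^*$, where $x$ is a letter. A word is \emph{reduced} if it has the form $w_Yw_X$, where $w_Y$ is a word in the $Y_i$, $w_X$ is a word in the $X_i$, and the two have no index in common. The next lemma is standard.

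\begin{lemma}\label{lem:red}
Every word can be turned into a reduced word by swaps and cancellations. Hence, in $A'$, every loop lies in the image of $Z$, and every word of the same degree as a letter $x$ lies in $Zx$.
\end{lemma}
\begin{proof}
If the word contains a letter and its opposite, take a shortest subword $xvx^*$ with $x$ a letter. Then $v$ does not involve the index of $x$ and contains no pair of opposite letters. If $x=X_i$, rearrange $v$ as $v_Yv_X$, swap $X_iv_Yv_XY_i$ into $v_YX_iY_iv_X$, and cancel. The case $x=Y_i$ is symmetric. When no opposite letters remain, swaps make the word reduced. The last assertion follows from \eqref{eq:rels}.
\end{proof}

So a TGWA has $A_0=R$, and by construction each of its non-zero graded ideals meets $R$ non-trivially. For commutative $R$, the following is \cite[Lemma 3.2 and Corollary 3.3]{HO}.

\begin{lemma}\label{lem:cyc}
Let $A$ be a TGWA and $a\in A_{-g}$. Then $wa=\si_g(aw)$ for every word $w$ of degree $g$. If all these products vanish, then $a=0$.
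\end{lemma}
\begin{proof}
If $w$ is a letter, then $a\in Rw^*$ and the identity follows from \eqref{eq:rels}. In general, move the letters of $w$ one at a time. If all the products vanish, then $vav'=\si_{\deg v}(av'v)=0$ for all words $v,v'$ of total degree $g$. Hence $(AaA)_0=0$, and so $a=0$.
\end{proof}

\section{Clusters and consistency of TGW data}

\begin{lemma}\label{lem:nec}
Every consistent datum satisfies \eqref{eq:two} and \eqref{eq:three}.
\end{lemma}
\begin{proof}
For a loop $w$ we have $X_jwY_j=\si_j(wt_j)$. Take $w=Y_iX_i=t_i$. Swapping $X_j$ and $Y_j$ to the middle shows that the same element equals $\mu_{ij}\mu_{ji}\si_i^{-1}\si_j(t_j)w$. For $w=Y_iY_kX_iX_k=\mu_{ik}^{-1}t_it_k$ it equals $\mu_{ij}\mu_{ji}\mu_{jk}\mu_{kj}\si_i^{-1}\si_k^{-1}\si_j(t_j)w$. Now apply $\si_j^{-1}$.
\end{proof}

\begin{lemma}\label{lem:lattice}
Assume \eqref{eq:two}, and let $g,h$ lie in a cluster $C$. Then $g\vee h$ and $g\wedge h$ lie in $C$, and $g$ is joined to $h$ by an open path of length $|g-h|$. In particular, every edge with both ends in $C$ is open.
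\end{lemma}
\begin{proof}
A swap exchanges the two edges at the lowest vertex of a unit square with the two edges at its highest vertex. By a translate of \eqref{eq:two}, the first two are both open if and only if the last two are. Hence swaps and cancellations take open paths to open paths. By Lemma \ref{lem:red}, some reduced word $w_Yw_X$ describes an open path from $g$ to $h$. This path has length $|g-h|$ and passes through $g\vee h$. Further swaps give $w_Xw_Y$, which passes through $g\wedge h$.
\end{proof}

The next lemma is an instance of the known contractibility of the cube complex of a median graph. We include the short argument.

\begin{lemma}\label{lem:contr}
Assume \eqref{eq:two}. The complex $K$ formed by the unit cubes, of all dimensions, whose vertices lie in a cluster $C$ is contractible.
\end{lemma}
\begin{proof}
Let $0\neq g\in C$. For a set $J$ of indices with $g_i\neq0$, put $g^J=g-\sum_{i\in J}\sgn(g_i)e_i$. Let $I$ be the set of $i$ with $g_i\ne0$ and $g^{\{i\}}\in C$. By Lemma \ref{lem:lattice}, $I$ is non-empty and $C$ is closed under coordinatewise medians. The median of $0,g^J,g^{J'}$ is $g^{J\cup J'}$. Therefore the $g^J$, $J\subseteq I$, are the vertices of a cube $Q_g$ of $K$ of positive dimension. It contains every cube of $K$ whose vertex of largest norm is $g$.

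Let $K_d$ be the subcomplex on the vertices of norm at most $d$. It arises from $K_{d-1}$ by attaching each $Q_g$ with $|g|=d$ along the union of its faces not containing $g$. The cube $Q_g$ deformation retracts onto that union. Hence all $K_d$ are contractible, and so is $K$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Necessity is Lemma \ref{lem:nec}. Assume \eqref{eq:two} and \eqref{eq:three}, and suppose first that $R=Z$. Let $\m$ be a prime ideal of $Z$, let $\mathbb F$ be the fraction field of $Z/\m$, and put $C=C(\m)$. Write $\tau_i(g)$ for the image of $\si_{-g}(t_i)$ in $\mathbb F$. For the square of $K$ with lowest vertex $g$ and directions $i,j$, put
\[c_{ij}(g)=\mu_{ij}\,\tau_j(g+e_i)/\tau_j(g)\in\mathbb F^\times .\]
By \eqref{eq:two}, $c_{ij}(g)c_{ji}(g)=1$, so $c$ is a cellular $2$-cochain. On a $3$-cube of $K$ with lowest vertex $g$, use \eqref{eq:two} to eliminate $\tau_i(g+e_j)$ and $\tau_k(g+e_j)$ from \eqref{eq:three}. The result is
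\[\tau_j(g+e_i)\tau_j(g+e_k)=\tau_j(g)\tau_j(g+e_i+e_k),\]
that is, $c_{ij}(g+e_k)=c_{ij}(g)$. Hence $c$ is a cocycle, and by Lemma \ref{lem:contr} a coboundary. This means that there are $x_i(g)\in\mathbb F^\times$, one for each edge $\{g,g+e_i\}$ of $K$, such that on each square
\begin{equation}\label{eq:cob}
x_i(g)x_j(g+e_i)=c_{ij}(g)\,x_j(g)x_i(g+e_j).
\end{equation}

Take the $\mathbb F$-space with basis $(b_g)_{g\in C}$. Let $r\in Z$ multiply $b_g$ by the image of $\si_{-g}(r)$. Along the edges of $K$ put
\[X_ib_g=x_i(g)b_{g+e_i},\qquad Y_ib_{g+e_i}=\tau_i(g)x_i(g)^{-1}b_g,\]
and let steps along blocked edges act as zero. All relations \eqref{eq:rels} except the last are immediate. Apply the last one to $b_{g+e_j}$. By \eqref{eq:two}, both sides vanish unless the square at $g$ belongs to $K$, and in that case the relation is \eqref{eq:cob}. So we have an $A'$-module in which the annihilator of $b_0$ in $Z$ is $\m$. The kernel of $Z\to A'$ therefore lies in every prime ideal, and is zero since $Z$ is reduced.

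For general $R$, let $B$ be the ring $A'$ of the datum $(Z,\si,t,\mu)$. We have just shown that $B_0=Z$. Make $R\otimes_ZB$ an $A'$-module, with $R$ acting on the left factor and each letter $x$ acting by $r\otimes b\mapsto\si_{\deg x}(r)\otimes xb$. Then $R$ acts faithfully on the summand $R\otimes_ZB_0=R$, so the datum is consistent.
\end{proof}

\section{Normal elements of TGWAs}

From now on $A=A\dat$ is a TGWA. Let $T$ be the quantum torus over $\K$ with generators $U_i^{\pm1}$ and relations $U_iU_j=(\mu_{ij}/\mu_{ji})U_jU_i$. It has the basis $U^g=U_1^{g_1}\cdots U_n^{g_n}$, and
\begin{equation}\label{eq:torus}
U_i^{-1}U^gU_i=\la_i(g)U^g .
\end{equation}
Substituting $U_i$ for $X_i$ and $U_i^{-1}$ for $Y_i$ in a word $w$ gives an element $U(w)=\ep(w)U^{\deg w}$, where $\ep(w)$ is a unit of $\K$. Note that $U(w^*)=U(w)^{-1}$.

\begin{lemma}\label{lem:star}
Every loop $w$ satisfies $w^*=\ep(w)w$ in $A$. Moreover, $w$ lies outside a maximal ideal $\m$ of $R$ if and only if $w$ is open for $\m$.
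\end{lemma}
\begin{proof}
In $A\otimes_\K T$, the elements $\tilde X_i=X_i\otimes U_i$ and $\tilde Y_i=Y_i\otimes U_i^{-1}$ satisfy \eqref{eq:rels} with $\mu_{ij}$ replaced by $\mu_{ji}$. Let $B$ again be the ring $A'$ of $(Z,\si,t,\mu)$. Then $X_i\mapsto\tilde Y_i$, $Y_i\mapsto\tilde X_i$ and $c\mapsto c\otimes1$ $(c\in Z)$ define an anti-homomorphism $B\to A\otimes_\K T$. In $B$ the loop $w$ equals an element of $Z$, so its image is $w\otimes1$. Computed letter by letter, the image is $w^*\otimes\ep(w)^{-1}$. This proves the first claim. Together with \eqref{eq:norm} it gives $\ep(w)w^2=t_w$, which proves the second.
\end{proof}

\begin{prop}\label{prop:zeta}
Suppose that $\si_g$ is the identity on $Z$ and that $g\in C(\m)$ for every maximal ideal $\m$ of $R$. Then there is a non-zero $\zeta\in A_{2g}$ such that, for all $r\in R$ and $i\in\nn$,
\[\zeta r=\si_{2g}(r)\zeta,\qquad X_i\zeta=\la_i(g)\zeta X_i,\qquad Y_i\zeta=\la_i(g)^{-1}\zeta Y_i .\]
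\end{prop}
\begin{proof}
Throughout the proof $v,w$ denote words of degree $g$. They commute with $Z$. Put $w^\dagger=\ep(w)^{-1}w^*$. Lemma \ref{lem:star} for the loop $v^*w$, together with Lemma \ref{lem:cyc}, shows that
\[\langle v,w\rangle:=v^\dagger w=w^\dagger v=vw^\dagger=wv^\dagger\in Z .\]
By hypothesis no maximal ideal contains all the elements $\langle v,v\rangle=\ep(v)^{-1}t_v$. So there is a finite sum $\sum_vr_v\langle v,v\rangle=1$ with $r_v\in R$. Consequently, for $a\in A$,
\begin{equation}\label{eq:cancel}
\text{if $av^\dagger=0$ for all $v$, or if $v^\dagger a=0$ for all $v$, then $a=0$.}
\end{equation}

Put $\zeta=\sum_vr_vv^2$. We have $v^2w^\dagger=\langle v,w\rangle v=wv^\dagger v=\langle v,v\rangle w$, and hence $\zeta w^\dagger=w$. In particular $\zeta\neq0$. Next, $(w^\dagger\zeta-w)v^\dagger=w^\dagger v-wv^\dagger=0$, so $w^\dagger\zeta=w$ by \eqref{eq:cancel}. For $r\in R$,
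\[\zeta rw^\dagger=\zeta w^\dagger\si_g(r)=w\si_g(r)=\si_{2g}(r)\zeta w^\dagger ,\]
and \eqref{eq:cancel} gives the first relation.

Let $x=X_i$ and $\la=\la_i(g)$, or $x=Y_i$ and $\la=\la_i(g)^{-1}$. By \eqref{eq:torus}, $\ep(x^*wxv^*)=\la\,\ep(w)\ep(v)^{-1}$. Lemmas \ref{lem:star} and \ref{lem:cyc} therefore give
\[\la\, x^*wxv^\dagger=vx^*w^\dagger x=x^*w^\dagger xv .\]
So the element
\[w^\dagger xv-\la wxv^\dagger=w^\dagger(x\zeta-\la\zeta x)v^\dagger\]
has the degree of $x$ and is annihilated on the left by $x^*$. It is zero by Lemmas \ref{lem:red} and \ref{lem:cyc}. Using \eqref{eq:cancel} on both sides, we get $x\zeta=\la\zeta x$.
\end{proof}

\section{Simplicity theorems for TGWAs}

In this section $\m$ always denotes a maximal ideal of $R$.

\subsection{Simplicity of general TGWAs}

\begin{prop}\label{prop:gr}
A TGWA is graded simple if and only if $\bigcap_{g\in C(\m)}\si_g(\m)=0$ for every $\m$. In that case $R$ is $\Z^n$-simple.
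\end{prop}
\begin{proof}
Non-zero graded ideals meet $R$, so $A$ is graded simple if and only if $(AJA)_0=R$ for every non-zero ideal $J$ of $R$. We have
\[(AJA)_0=\sum vJw=\sum\si_{-\deg w}(J)\,vw,\]
where the sums run over all words $v,w$ such that $vw$ is a loop. If $vw\notin\m$, then $\deg w\in C(\m)$ by Lemma \ref{lem:star}. Each element of $C(\m)$ arises in this way, with $w$ open and $v=w^*$. Since $vw$ is central, it is either zero or invertible in the simple ring $R/\m$. Hence $(AJA)_0\subseteq\m$ if and only if $J\subseteq\si_g(\m)$ for all $g\in C(\m)$. This proves the first claim. The second holds because an invariant ideal contained in $\m$ is contained in every $\si_g(\m)$.
\end{proof}

The following is a form of Jespers' theorem \cite{Jes}.

\begin{lemma}\label{lem:jes}
$A$ is simple if and only if it is graded simple and $Z(A)\subseteq R$.
\end{lemma}
\begin{proof}
If $A$ is simple, then $Z(A)$ is a field graded by the orderable group $\Z^n$, so it is concentrated in degree zero.

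Conversely, in a non-zero ideal choose $a\neq0$ with as few homogeneous components as possible, and let $a_h\neq0$ be one of them. Write $1=\sum b_ka_hc_k$ with $b_k,c_k$ homogeneous of total degree $-h$. Then $a'=\sum b_kac_k$ lies in the ideal, satisfies $a'_0=1$, and has no more components than $a$. Its commutator with a homogeneous element has fewer components, hence vanishes. So $a'\in Z(A)\subseteq R$, and $a'=1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{prop:gr} and Lemma \ref{lem:jes} we may assume (i), so that $A$ is graded simple. We must show that (ii) is equivalent to $Z(A)\subseteq R$.

First consider $g$ and $\zeta$ as in Proposition \ref{prop:zeta}. Since $A\zeta=\zeta A$ is a non-zero graded ideal, $\zeta$ is invertible. For a unit $b$ of $R$ we claim that $b^{-1}\zeta$ is central if and only if
\begin{equation}\label{eq:central}
\si_{2g}(r)=brb^{-1}\ \text{ for all }r,\qquad \si_i(t_i)\big(\si_i(b)-\la_i(g)b\big)=0\ \text{ for all }i .
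\end{equation}
The first equation expresses commutation with $R$. Furthermore
\begin{align*}
[X_i,b^{-1}\zeta]&=\big(\si_i(b)^{-1}-\la_i(g)^{-1}b^{-1}\big)X_i\zeta,\\
[Y_i,b^{-1}\zeta]&=\big(\si_i^{-1}(b)^{-1}-\la_i(g)b^{-1}\big)Y_i\zeta .
\end{align*}
By Lemma \ref{lem:cyc}, $rX_i=0$ if and only if $r\si_i(t_i)=0$, and $rY_i=0$ if and only if $rt_i=0$. So the vanishing of either commutator is equivalent to the second equation in \eqref{eq:central}. This proves the claim.

Suppose that $Z(A)\not\subseteq R$. Then there is a non-zero central element $z$ of some degree $h\neq0$, and $z$ is invertible by graded simplicity. From $zc=\si_h(c)z$ for $c\in Z$, we see that $\si_h$ is the identity on $Z$. Since $A_{-h}A_h=R$, Lemma \ref{lem:star} shows that $h$ lies in every cluster. The same holds for $2h$, by using $z^2$. Take $\zeta\in A_{2h}$ from Proposition \ref{prop:zeta}, and let $u$ be the unit $\zeta z^{-2}$ of $R$. Then $u^{-1}\zeta$ is central, so \eqref{eq:central} holds with $h,u$ in place of $g,b$. As $\la_i(h)^2=\la_i(2h)$, the pair $(2h,u)$ violates (ii).

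Conversely, suppose that $(g,u)$ violates (ii). Then $\si_g$ is the identity on $Z$, so the weights are invariant under translation by $g$. Since $g$ lies in some cluster, there is a word $w$ of degree $g$ with $t_w\neq0$. Let $\m$ be arbitrary. By (i) there is $h\in C(\m)$ with $\si_{-h}(t_w)\notin\m$. So the translate by $h$ of the path of $w$ is open, and $h+g\in C(\m)$. Translating an open path from $0$ to $h$ by $g$ gives an open path from $g$ to $h+g$. Hence $g\in C(\m)$. Now Proposition \ref{prop:zeta} applies to $g$, and \eqref{eq:central} holds with $b=u^2$. Thus $u^{-2}\zeta$ is a non-zero central element of degree $2g\neq0$.
\end{proof}

\begin{corollary}\label{cor:all}
An arbitrary TGW datum is consistent and has a simple algebra if and only if it satisfies \eqref{eq:two}, \eqref{eq:three} and conditions {\rm(i)} and {\rm(ii)} of Theorem A.
\end{corollary}
\begin{proof}
A central nilpotent element lies in every maximal ideal, so (i) implies that $Z$ is reduced. Now combine Lemma \ref{lem:nec} with Theorems A and D.
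\end{proof}

\subsection{Simplicity of regular TGWAs}

The main step is to pass from long segments in a cluster to large boxes.

\begin{prop}\label{prop:thick}
For any TGWA the following assertions are equivalent:
\begin{enumerate}[{\rm (a)}]
\item $\sum_{E\in\partial D}Rt_E=R$ for every thin set $D$;
\item no cluster is thin;
\item $AX_i^dA=A$ for all $i\in\nn$ and $d\in\N$;
\item every cluster contains a translate of every finite subset of $\Z^n$;
\item $AwA=A$ for every word $w$.
\end{enumerate}
\end{prop}
\begin{proof}
The edges of $\partial C(\m)$ are blocked, so (a) implies (b). If $\m$ contains $t_E$ for all $E\in\partial D$ and $g\in D$, then $g+C(\si_g(\m))\subseteq D$. So (b) implies (a).

The ideal $(AwA)_0$ is generated by the loops of the form $vwv'$. By Lemmas \ref{lem:star} and \ref{lem:lattice}, it is not contained in $\m$ exactly when $C(\m)$ contains a translate of the path of $w$. (For the ``if'' part, let $v'$ be an open path to the start of the translate and put $v=(wv')^*$.) This gives (b)$\Leftrightarrow$(c) and (d)$\Rightarrow$(e). Clearly (e) implies (c).

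It remains to deduce (d) from (c). Finitely many loops suffice to express $1\in AX_i^dA$. Hence there is a bound $L(i,d)\in\N$ such that \emph{every} cluster contains a segment of length $d$ in direction $i$ inside $[-L(i,d),L(i,d)]^n$. We show by induction on $k$ that every cluster contains a translate of $[0,d]^k\times\{0\}^{n-k}$ for every $d$, intervals being taken in $\Z$. For $k=0$ this is trivial.

Assume it for some $k<n$. Fix $d$ and a cluster $C$, and put $L=L(k+1,2d)$. By the induction hypothesis and \eqref{eq:shift}, we may assume that $C$ contains $[-L-d,L+d]^k\times\{0\}^{n-k}$. It also contains a segment of length $2d$ in direction $k+1$ inside $[-L,L]^n$. On a subsegment $S$ of length $d$, the coordinate $g_{k+1}$ is either non-negative throughout or non-positive throughout. In the first case consider
\[\{b\vee s\mid b\in[L,L+d]^k\times\{0\}^{n-k},\ s\in S\}.\]
Here $b\vee s$ takes its first $k$ coordinates from $b$ and the next one from $s$, and its other coordinates are constant. So this set is a translate of $[0,d]^{k+1}\times\{0\}^{n-k-1}$. It lies in $C$ by Lemma \ref{lem:lattice}. In the second case use $b\wedge s$ with $b\in[-L-d,-L]^k\times\{0\}^{n-k}$.
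\end{proof}

\begin{proof}[Proof of Theorem B]
Since the $t_i$ are regular, $t_w\neq0$ for every word $w$. If $A$ is graded simple, then (i) holds by Proposition \ref{prop:gr}. Also $X_i^d\neq0$, so $AX_i^dA=A$, and (ii) holds by Proposition \ref{prop:thick}.

Conversely, assume (i) and (ii), and let $J$ be a non-zero ideal of $R$. By (i) there is a finite set $P\subseteq\Z^n$ with $\sum_{g\in P}\si_{-g}(J)=R$. Every translate of $P$ has the same property, and each cluster $C(\m)$ contains such a translate by Proposition \ref{prop:thick}. Hence $J\not\subseteq\bigcap_{g\in C(\m)}\si_g(\m)$, and $A$ is graded simple by Proposition \ref{prop:gr}.

In this situation the maximal ideals of $R$ have zero intersection. So every word is open for some $\m$, and every $g$ lies in a cluster. After cancelling $\si_i(t_i)$, condition (ii) of Theorem A becomes (iii). We showed above that it is equivalent to $Z(A)\subseteq R$.
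\end{proof}

\begin{remark}\label{rem:jordan}
Suppose that $Rt_i+R\si_i^d(t_i)=R$ for all $i$ and all $d>0$. Then each line parallel to a coordinate axis has at most one blocked edge, so no cluster is thin. For $n=1$ the converse follows by taking $D$ to be an interval. It fails for $n=2$, see Example \ref{ex:serg}.
\end{remark}

\subsection{Simplicity of TGWAs over polynomial rings}

We use the setting of Theorem C. The Zariski closure of $\al(\Z^n)$ is its linear span, so $R$ is $\Z^n$-simple if and only if the $\al_i$ span $V$. We assume this for the rest of the section. The maximal ideals correspond to points $\xi\in V$, and we write $C(\xi)$ for the clusters. The edge $\{g,g+e_i\}$ is blocked at $\xi$ when an irreducible factor of $t_i$ vanishes at $\xi+\al(g)$. By convention $g_0=0$.

The next lemma restates the classification of \cite{HR1} in terms of a height function. We prove it in the form needed.

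\begin{lemma}\label{lem:wall}
Let $\mathcal O$ be the $\Z^n$-orbit, up to scalars, of an irreducible factor of some $t_i$. There are distinct $j,k\in\{0,\ldots,n\}$, positive integers $a,b,M$, a polynomial $\ell$ of degree one and a function $F:\Z\to\{0,\ldots,M\}$ such that:
\begin{enumerate}[{\rm (a)}]
\item $\ell(\xi+\al(g))=\ell(\xi)+ag_j-bg_k$;
\item $F(y)\leq F(y+a)$ and $F(y)\leq F(y+b)$ for all $y$, while $F(y)=0$ for $y\ll0$ and $F(y)=M$ for $y\gg0$;
\item a factor in $\mathcal O$ blocks the edge $\{g,h\}$ at $\xi$ if and only if $\ell(\xi)\in\Z$ and $F\circ\ell$ takes different values at $\xi+\al(g)$ and $\xi+\al(h)$;
\item the factors in $\mathcal O$ contribute only to $W_{jk}$ and $W_{kj}$. They contribute the points with $\ell(\xi)\in\Z$ for which $F(\ell(\xi))<M$ and $F(\ell(\xi))>0$, respectively.
\end{enumerate}
\end{lemma}

We call $(j,k,a,b,\ell,F)$ a \emph{wall} of $\mathcal O$. Its \emph{reverse} $(k,j,b,a,-\ell,\,y\mapsto M-F(-y))$ also satisfies (a)--(d).

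\begin{proof}
Fix $p\in\mathcal O$. Comparing terms of top degree shows that $\si_g(p)\in\K p$ only if $\si_g(p)=p$. This holds exactly when the derivative of $p$ along $\al(g)$ vanishes. Hence the quotient $\Lambda$ of $\Z^n$ by the stabilizer of $p$ is torsion-free. It is non-zero because the $\al_i$ span $V$.

Let $\nu_i(\bar g)$ be the multiplicity of $\si_g(p)$ in $t_i$. This is a finitely supported function $\Lambda\to\N$. Put $(\Delta_if)(y)=f(y+\bar e_i)-f(y)$. Equation \eqref{eq:two} gives
\begin{equation}\label{eq:ice}
\Delta_k\nu_j=-\Delta_j\nu_k\qquad(j\neq k).
\end{equation}
For distinct $i,j,k$, three applications of \eqref{eq:ice} give $\Delta_i\Delta_k\nu_j=-\Delta_i\Delta_k\nu_j$, so $\Delta_i\Delta_k\nu_j=0$. Let $I=\{i\mid\bar e_i\neq0\}$. On finitely supported functions, $\Delta_i$ is injective for $i\in I$ and zero otherwise. So \eqref{eq:ice} gives $\nu_i=0$ for $i\notin I$. Choose $j$ with $\nu_j\neq0$. Then $j\in I$, and $I$ has at most one other element.

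If $I=\{j\}$, identify $\Lambda$ with $\Z$ so that $\bar e_j=1$, and put $k=0$, $a=b=1$. If $I=\{j,k\}$, multiply the value of \eqref{eq:ice} at $y$ by $y$ and sum over $\Lambda$. This gives $(\sum\nu_j)\bar e_k+(\sum\nu_k)\bar e_j=0$. So we can identify $\Lambda$ with $\Z$ in such a way that $\bar e_j=a$ and $\bar e_k=-b$, with $a,b$ positive and coprime.

In both cases the stabilizer has rank $n-1$, so $p$ is invariant under translation by a hyperplane of $V$. Being irreducible, $p$ has degree one. A scalar multiple $\ell$ of $p$ satisfies (a), and $\nu_i(y)$ is the multiplicity of $\ell-y$ in $t_i$.

Put $F(y)=\sum_{d\geq1}\nu_j(y-da)$. Then $F(y+a)-F(y)=\nu_j(y)$. If $k\neq0$, then \eqref{eq:ice} and telescoping give $F(y)-F(y-b)=\nu_k(y)$. For large arguments $F$ has the coprime periods $a$ and $b$, so it equals a constant $M>0$. This proves (b) and (c). Finally, (d) follows from the definition of $F$ and the identities $\sum_{d\geq0}\nu_j(y+da)=M-F(y)$ and, for $k\neq0$, $\sum_{d\geq0}\nu_k(y-db)=F(y)$.
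\end{proof}

\begin{proof}[Proof of Theorem C]
The terms of top degree in \eqref{eq:two} give $\mu_{ij}\mu_{ji}=1$, so $\la_i(g)=\prod_{j\neq i}\mu_{ij}^{-2g_j}$. The units of $R$ are scalars. Replacing $g$ by $2g$ where necessary, we see that the conditions (iii) of Theorems B and C agree. By Theorem B and Proposition \ref{prop:thick}, it remains to show that (ii) holds if and only if no cluster is thin.

Suppose that $\xi\in W_{j_1j_2}\cap\cdots\cap W_{j_sj_1}$. For each $r\in\Z/s\Z$ there is a wall $(j_r,j_{r+1},a_r,b_r,\ell_r,F_r)$ with $\ell_r(\xi)\in\Z$ and $F_r(\ell_r(\xi))<M_r$. By Lemma \ref{lem:wall}(b) and (c), the non-zero linear form $L_r(g)=a_rg_{j_r}-b_rg_{j_{r+1}}$ is bounded above on $C(\xi)$. A rational relation $\sum c_rL_r=0$ amounts to the equations $c_ra_r=c_{r-1}b_{r-1}$ for all $r$ with $j_r\neq0$. In a non-trivial solution, all $c_r$ are non-zero and have the same sign. If such a solution exists, then $L_1$ is also bounded below on $C(\xi)$, and $C(\xi)$ is thin.

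Otherwise the $L_r$ are linearly independent, and counting equations shows that no $j_r$ is $0$. Let $y_r$ be the largest integer with $F_r(y_r)<M_r$, and choose $\xi'\in V$ with $\ell_r(\xi')=y_r$ for all $r$. At any $g$ with $g_{j_1}=\cdots=g_{j_s}=0$, the $r$th wall blocks the edges to $g+e_{j_r}$ and to $g-e_{j_{r+1}}$. So $C(\xi')$ lies in this coordinate subspace and is thin.

Conversely, assume (ii) and fix $\xi$. Draw an arrow $j\to k$ whenever $\xi\in W_{jk}$. This graph has no directed cycle, so there is an injection $\rho:\{0,\ldots,n\}\to\Z$ with $\rho(0)=0$ which increases along arrows. Only the finitely many orbits with $\ell(\xi)\in\Z$ can block an edge. For each of them $F(\ell(\xi))\in\{0,M\}$, since there is no cycle of length two. After reversing the wall if necessary, we have $F(\ell(\xi))=0$, and hence $\rho(j)<\rho(k)$.

Define $g^N\in\Z^n$ by $g^N_i=\sgn(\rho(i))N^{|\rho(i)|}$. For each of these walls, $ag^N_j-bg^N_k\to-\infty$ as $N\to\infty$. Walk from $0$ to $g^N$ by changing one coordinate after another, in order of decreasing $|\rho(i)|$. For a given wall, the first of the coordinates $j,k$ to change makes $\ell$ decrease in steps of $a$ or $b$. So $F\circ\ell$ stays zero by Lemma \ref{lem:wall}(b). The second coordinate, if it changes at all, either does the same or makes $\ell$ increase to its final value. For large $N$, the function $F$ vanishes at and below that value. Hence the walk is open. Likewise, for any given $d$ and large $N$, all edges of $g^N+[0,d]^n$ are open. So $C(\xi)$ is not thin.
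\end{proof}

\section{Examples}\label{sec:ex}

In all three examples $\mu_{ij}=1$.

\begin{exmp}\label{ex:serg}
Consider the algebras $\mathcal S(f_1,\ldots,f_{n+1})$ of Sergeev \cite{S}, in the form given in \cite[Section 8]{HO}. Here $n\geq2$, the $f_i\in\C[u]$ are non-zero, $R=\C[h_1,\ldots,h_n]$ and $\si_i(h_j)=h_j-\delta_{ij}$. With $y_1=h_1$ and $y_i=h_i-h_{i-1}$,
\[t_1=f_1(y_1)f_2(y_2),\quad t_i=f_i(y_i+1)f_{i+1}(y_{i+1})\ \ (1<i<n),\quad t_n=f_n(y_n+1)f_{n+1}(h_n).\]
The simplicity of $\mathcal S(1,u,1)$ is proved in \cite{HO}. We claim that $\mathcal S(f_1,\ldots,f_{n+1})$ is simple if and only if
\begin{enumerate}[(a)]
\item no $f_i$ has two roots differing by a non-zero integer, and
\item whenever $z_i$ is a root of $f_i$ for each $i$, the number $\delta=z_{n+1}-z_1-\cdots-z_n$ is either not an integer or satisfies $-n<\delta\leq0$.
\end{enumerate}
Conditions (i) and (iii) of Theorem C are clear. With $z_i$ ranging over the roots of $f_i$ and $2\le i\le n$, the sets $W_{jk}$ which can be non-empty are given by
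\begin{align*}
W_{01}&:\ y_1\in z_1+1+\N, & W_{i-1,i}&:\ y_i\in z_i+\N, & W_{n0}&:\ h_n\in z_{n+1}-\N,\\
W_{10}&:\ y_1\in z_1-\N, & W_{i,i-1}&:\ y_i\in z_i-1-\N, & W_{0n}&:\ h_n\in z_{n+1}+1+\N .
\end{align*}
The cycles of length two give (a). The only other cycles are $0\to1\to\cdots\to n\to0$ and its opposite. Since $h_n=\sum y_i$, they occur exactly when some $\delta$ is an integer $\geq1$, respectively $\leq-n$. This proves the claim.

For instance $\mathcal S(u,u,1)$ is simple, although $t_1$ and $\si_1(t_1)$ both vanish at $h_1=h_2=1$.
\end{exmp}

The next example shows that simple regular TGWAs need not be finitistic.

\begin{exmp}
Let $\K$ be a field, and let $G$ be the group of functions $\Z^2\to\Z$ supported on finitely many horizontal and vertical lines. The group algebra $\K G$, with basis $(x^a)_{a\in G}$, is a domain. For $0\neq f=\sum c_ax^a$, let $\val(f)\in G$ be the pointwise minimum of the $a$ with $c_a\neq0$. At each point of $\Z^2$ this is a valuation, so $\val$ extends to the fraction field. Following the Jaffard--Ohm construction, let $R$ consist of $0$ and the fractions with $\val(f)\geq0$. Its units are the fractions with $\val(f)=0$.

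Put $\si_g(x^a)=x^{a(\,\cdot\,-g)}$ and $t_i=x^{a_i}$, where $a_1$ and $a_2$ are the indicator functions of $\{0\}\times\Z_{>0}$ and $\Z_{\leq0}\times\{0\}$. Then \eqref{eq:two} holds, so the datum is consistent. Clearly $\si$ is injective.

A non-zero invariant ideal contains some $x^a$. Three translates of $a$, far apart along the diagonal, have pointwise minimum zero. So the ideal contains a unit, and $R$ is $\Z^2$-simple. For $d>0$ the element $t_i+\si_i^d(t_i)$ is a unit, because the two exponents have disjoint supports. By Remark \ref{rem:jordan} and Theorem B, $A$ is simple.

An $R$-finitistic datum would satisfy $\si_2^k(t_1)\in\sum_{0\leq l<k}R\si_2^l(t_1)$ for some $k$. This is impossible here. At the point $(0,k)$ the left-hand side has valuation $0$, and each generator on the right has valuation $1$.
\end{exmp}

Without regularity, conditions (ii) and (iii) of Theorem B are not necessary for simplicity.

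\begin{exmp}
Let $R$ be the ring of locally constant functions from a Cantor set to a field, and let $\si_1=\si_2$ be induced by a minimal homeomorphism. Choose an idempotent $t_1\neq0,1$ and put $t_2=1-t_1$. Both sides of \eqref{eq:two} are zero, so the datum is consistent by Theorem D.

At each point of $\Z^2$, exactly one edge in a positive direction and exactly one in a negative direction is open. So each cluster is a staircase meeting every line $g_1+g_2=k$ exactly once. Condition (i) of Theorem A holds by minimality. Condition (ii) holds because $\ker\si=\Z(1,-1)$ meets each cluster only in $0$. Hence $A$ is simple. However, $\si$ is not injective. Moreover, minimality and compactness give $Y_1^dX_1^d=0$ for large $d$, so that $X_1^d=0$ by Lemma \ref{lem:cyc}.
\end{exmp}

\section{Comparison between TGWAs and skew group rings}\label{sec:comp}

A skew group ring over a commutative ring $R$ is simple if and only if $R$ is maximal commutative and has no non-trivial invariant ideals \cite[Theorem 6.13]{O}. Hartwig and \"Oinert observed that both implications fail for TGWAs, although $R$ is maximal commutative in every simple GWA. For symmetric $\mu$, the analogy is restored once the absence of invariant ideals is replaced by condition (i) of Theorem A.

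\begin{corollary}
Let $A=A\dat$ be a TGWA with $R$ commutative and $\mu$ symmetric. Then $A$ is simple if and only if $R$ is maximal commutative in $A$ and $\bigcap_{g\in C(\m)}\si_g(\m)=0$ for every maximal ideal $\m$.
\end{corollary}
\begin{proof}
Sufficiency follows from Proposition \ref{prop:gr} and Lemma \ref{lem:jes}. Suppose that $A$ is simple. Then the intersection condition holds and $R$ is $\Z^n$-simple. By \cite[Theorem 5.1]{HO}, the latter implies that the centralizer of $R$ is $\bigoplus_{g\in\ker\si}A_g$.

Let $g\in\ker\si$ with $A_g\neq0$. By Lemma \ref{lem:cyc} there is a non-zero loop $vw$ with $\deg w=g$. It lies outside some maximal ideal, so $g$ lies in a cluster by Lemma \ref{lem:star}. Since $\la_i(g)=1$, condition (ii) of Theorem A with $u=1$ gives $g=0$.
\end{proof}

The symmetry of $\mu$ cannot be dropped, as the simple quantum torus in \cite[Section 8]{HO} shows.

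\end{document}
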